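\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}

\title{A short proof of Fomin differentiability for the invariant measure
of a stochastic reaction--diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Da Prato and Debussche proved that the invariant measure $\nu$ of a
reaction--diffusion equation with additive, possibly coloured, noise satisfies
$\int\langle D\varphi,h\rangle\,d\nu\le C\|\varphi\|_{L^2(H,\nu)}|Ah|$.
We derive this from Girsanov's theorem and one energy estimate, without
approximating the equation and without differentiating its flow or its
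semigroup. The same proof gives every exponent $q>1$ in place of $2$, and every
direction $h$ in the Cameron--Martin space of the linear equation.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 60H15, 35K57, 28C20

\section{Introduction}

Set $\mathcal O=[0,1]^n$ and $H=L^2(\mathcal O)$, with norm $|\cdot|$ and inner
product $\langle\cdot,\cdot\rangle$. This note deals with the equation
\begin{equation}
\label{spde}
dX(t)=[AX(t)+p(X(t))]\,dt+B\,dW(t),\qquad X(0)=x.
\end{equation}
Here $A$ is the Dirichlet Laplacian, with domain
$H^2(\mathcal O)\cap H^1_0(\mathcal O)$, and the polynomial $p$ is decreasing
and has odd degree $N>1$. The noise $W$ is a cylindrical Wiener process in $H$,
relative to a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\P)$ which
satisfies the usual conditions. Throughout the paper we make the assumption of
\cite{DaDe15}.

\begin{Hypothesis}
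\label{hyp}
There is $\gamma\in(\frac n2-1,1)$ such that $B=(-A)^{-\gamma/2}$.%
\footnote{For $n=1$ we allow $\gamma<0$. Then $B$ is unbounded, but the mild
form of the equations involves only $e^{tA}B$, whose norm is square integrable
in $t$.}
\end{Hypothesis}

We write $|x|_\sigma=|(-A)^{\sigma/2}x|$, and $\|\cdot\|_\infty$ for supremum
norms. The space $C^1_b(H)$ consists of the bounded functions with a bounded
continuous gradient $D\varphi$. Let $(e_j)$ be the sine basis of $H$, so that
$Ae_j=-\alpha_je_j$ with $\alpha_j>1$. The $e_j$ are uniformly bounded, and the
condition $\gamma>\frac n2-1$ means that $\sum_j\alpha_j^{-1-\gamma}<\infty$.
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}
\label{sob}
\|h\|_\infty\le C|h|_{1+\gamma}.
\end{equation}
Constants denoted by $C$ depend only on $n$, $\gamma$ and $p$.

Let us first collect the classical facts that we need. A mild solution of
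\eqref{spde} is an adapted process with values in $L^{2N}(\mathcal O)$ such that
\[
X(t)=e^{tA}x+\int_0^te^{(t-s)A}p(X(s))\,ds+W_A(t),
\]
where $W_A(t)=\int_0^te^{(t-s)A}B\,dW(s)$. For the next statement see
\cite[Theorems 4.8 and 4.16]{Da04}.

\begin{Proposition}
\label{known}
Equation \eqref{spde} has exactly one mild solution for each
$x\in L^{2N}(\mathcal O)$. It has exactly one invariant probability measure
$\nu$, and $\int_H|x|^{2N}_{L^{2N}(\mathcal O)}\,\nu(dx)<\infty$.
\end{Proposition}

From now on $X$ denotes the {\em stationary} solution, that is, $X(0)$ is
$\mathcal F_0$--measurable and has law $\nu$. Its paths are continuous in $H$,
and its norm $\|X\|_\infty$ in $L^\infty((0,1)\times\mathcal O)$ satisfies
\begin{equation}
\label{mom}
\E\|X\|_\infty^r<\infty,\qquad 1\le r<\infty.
\end{equation}
Bounds of this kind are standard, see \cite{Ce01}. For completeness, the short
proof is recalled in the Appendix.

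We also use two properties of the heat equation. Let $v\in C([0,T];H)$ be a mild
solution of $v'=Av+g$, with $g\in L^2(0,T;H)$. First, $v$ belongs to
$H^1(\delta,T;H)\cap L^2(\delta,T;D(A))$ for every $\delta>0$, which justifies
the energy computations below. Second, the {\em maximum principle} holds: if
$\rho=\rho(t)\ge0$ is of class $C^1$ on $(0,T]$ and $g\le\rho'$ on the set
$\{v>\rho\}$, then
\begin{equation}
\label{mp}
\frac12\,\frac d{dt}\,|(v-\rho)^+|^2
=-|(v-\rho)^+|_1^2+\langle g-\rho',(v-\rho)^+\rangle\le0 .
\end{equation}

We come to the purpose of the paper. When $\gamma\ne0$ no formula for $\nu$ is
available. Nevertheless, Da Prato and Debussche \cite[Theorem 10]{DaDe15} showed
that
\begin{equation}
\label{dd}
\int_H\langle D\varphi(x),h\rangle\,\nu(dx)\le C\|\varphi\|_{L^2(H,\nu)}\,|Ah|,
\qquad h\in D(A),
\end{equation}
so that $\nu$ is Fomin differentiable along $D(A)$. They had treated the Burgers
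equation in \cite{DaDe16}. In \cite{DaDe17}, by means of further estimates in
negative Sobolev spaces, they replaced the right hand side of \eqref{dd} by
$C_{q,\delta}\|\varphi\|_{L^q(H,\nu)}|h|_{1+\gamma+\delta}$, for $q>1$ and
$\delta>0$. Such inequalities are used to construct surface measures in
\cite{DaLuTu18}. For laws at a fixed time, a Malliavin calculus formula for the
logarithmic derivative is given in \cite{MiPrMa26}, under a nondegeneracy
assumption on the direction.

The proofs in \cite{DaDe15,DaDe17} follow a common scheme. One replaces $p$ by
its Yosida approximations. A core for the Kolmogorov operator is used to compute
the commutator of $D$ with the approximate semigroup, and this commutator is
estimated through the linearized flow and the Bismut--Elworthy--Li formula.
Finally one needs the convergence of the approximate invariant measures to
$\nu$, with uniform moment bounds.

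Our goal is a proof of \eqref{dd} which needs none of these steps. We add to
\eqref{spde} a feedback drift that moves $X(1)$ exactly to $X(1)+h$. An energy
estimate shows that this drift is a shift of the noise of size
$O(|h|_{1+\gamma})$, and Girsanov's theorem then compares $\nu$ with its
translate. At no extra cost we obtain the inequality of \cite{DaDe17}, and
its endpoint $\delta=0$.

The ingredients have the following origins. Integration by parts through a shift
of the noise goes back to Bismut \cite{Bi81}. Couplings in which two solutions
start together and end at a prescribed difference are due to F.-Y.~Wang
\cite{Wa14}. They were developed for semilinear equations by S.-Q.~Zhang
\cite{Zh12}, from whom we take the path $k$ in Lemma \ref{control}. In those
constructions the increment of the nonlinearity is absorbed into the noise, so
it has to lie in the range of $B$, see Remark \ref{why}. We avoid this
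requirement by using a feedback which blows up at the final time, a device
employed by Wang \cite{Wa11} for Harnack inequalities. (The time--shifted
Girsanov method, see \cite{MaRoSu22}, overcomes a similar obstacle in questions
of absolute continuity.) Our energy estimate combines dissipativity with
interpolation, as does \cite[Lemma 9]{DaDe15}.

Section 2 contains the Girsanov argument. In Section 3 we construct the drift
and prove the theorem. Section 4 records the integration by parts formula and
the closability of the gradient.

\section{An inequality relating $\nu$ and its translates}

If a drift $Bu$ is added to \eqref{spde}, the solution $X$ becomes $X+y$, where
\begin{equation}
\label{ctrl}
y'=Ay+p(X+y)-p(X)+Bu,\qquad y(0)=0.
\end{equation}
Let $h\in H$, and let $u$ be a progressively measurable $H$--valued process with
$\E\int_0^1|u|^2dt<\infty$. We say that $u$ {\em steers to $h$} if, almost
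surely, \eqref{ctrl} has a mild solution $y$ on $[0,1)$ such that
$\|y\|_\infty<\infty$ and $y(t)\to h$ in $H$ as $t\to1$.

\begin{Proposition}
\label{girs}
Suppose that $u$ steers to $h$, and set
\[
I=\int_0^1\langle u(t),dW(t)\rangle,\qquad U=\int_0^1|u(t)|^2\,dt .
\]
Then for every bounded Borel function $\varphi:H\to\R$,
\begin{equation}
\label{shift}
\int_H[\varphi(x+h)-\varphi(x)]\,\nu(dx)
\le\E\big[\varphi(X(1)+h)\,I\big]+\|\varphi\|_\infty\,\E U.
\end{equation}
\end{Proposition}

\begin{proof}
Let $M=e^{-I-U/2}$. For $m\in\N$, put $u_m(t)=u(t)$ if $t\le1$ and
$\int_0^t|u|^2ds\le m$, and $u_m(t)=0$ otherwise. Define $M_m$ like $M$, with
$u_m$ in place of $u$. Since $\int_0^1|u_m|^2dt\le m$, Girsanov's theorem
\cite[Theorem 10.14]{DaZa14} applies: $\P_m=M_m\P$ is a probability which agrees
with $\P$ on $\mathcal F_0$, and under which $W+\int_0^\cdot u_m\,ds$ is a
cylindrical Wiener process. Let $X_m$ be the solution of \eqref{spde} driven by
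this process and starting from $X(0)$. Under $\P_m$ it is a stationary solution.
So it is almost surely bounded on $(0,1)\times\mathcal O$, and $X_m(1)$ has law
$\nu$ under $\P_m$.

On the event $\{U\le m\}$ we have $u_m=u$ and $M_m=M$, and $v=X_m-X-y$ solves
\[
v'=Av+p(X_m)-p(X+y),\qquad v(0)=0.
\]
As $p$ is decreasing, $\frac d{dt}|v|^2\le0$. Thus $v=0$ and $X_m(1)=X(1)+h$ on
this event. For any bounded Borel $\psi\ge0$ it follows that
\[
\E\big[{\bf 1}_{\{U\le m\}}\,M\,\psi(X(1)+h)\big]
\le\E\big[M_m\,\psi(X_m(1))\big]=\int_H\psi\,d\nu .
\]
Let $m\to\infty$ and use $M\ge1-I-U/2$. Since $X(1)$ has law $\nu$, we get
\[
\int_H[\psi(x+h)-\psi(x)]\,\nu(dx)\le\E\big[\psi(X(1)+h)\,(I+U/2)\big].
\]
Now take $\psi=\varphi+\|\varphi\|_\infty$. Then
$0\le\psi\le2\|\varphi\|_\infty$, and \eqref{shift} follows because $\E I=0$.
\end{proof}

\begin{Remark}
\label{why}
The method of \cite{Wa14,Zh12} amounts to prescribing a deterministic path $y$
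and reading off $u$ from \eqref{ctrl}. This requires
$p(X+y)-p(X)\in D((-A)^{\gamma/2})$. For $n=2,3$ that cannot be expected, since
already $W_A(t)\notin D((-A)^{\gamma/2})$. Below, the term $p(X+y)-p(X)$ stays
in the equation, where it is smoothed by the heat semigroup, and $B^{-1}$ is
never applied to it.
\end{Remark}

\section{The main result}

It remains to find a process $u$ of the right size.

\begin{Lemma}
\label{control}
If $|h|_{1+\gamma}\le1$, there is a process $u$ which steers to $h$ and
satisfies, almost surely,
\begin{equation}
\label{cost}
\int_0^1|u(t)|^2\,dt\le C\,(1+\|X\|_\infty)^{2N-2}\,|h|_{1+\gamma}^2 .
\end{equation}
\end{Lemma}

\begin{proof}
The path $k(t)=t\,e^{(1-t)A}h$ joins $0$ to $h$, and
$\|k\|_\infty\le a:=\|h\|_\infty$. Since $k'-Ak=(1-2tA)e^{(1-t)A}h$, we have
\begin{equation}
\label{lin}
\int_0^1|k'-Ak|_\gamma^2\,dt
\le\sum_j\alpha_j^\gamma\,\frac{(1+2\alpha_j)^2}{2\alpha_j}\,
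\langle h,e_j\rangle^2\le\frac92\,|h|^2_{1+\gamma}.
\end{equation}
We set
\begin{equation}
\label{defu}
y=k+z,\qquad u=(-A)^{\gamma/2}\Big(k'-Ak-\frac z{1-t}\Big),
\end{equation}
so that \eqref{ctrl} becomes the following equation for $z$, to be solved path
by path:
\begin{equation}
\label{eqz}
z'=Az+p(X+k+z)-p(X)-\frac z{1-t},\qquad z(0)=0.
\end{equation}

{\it Step 1. Equation \eqref{eqz} has an adapted solution on $[0,1)$, with
$\|z\|_\infty\le a$.}\smallskip

In the argument of $p$, replace $z$ by its truncation $(-a)\vee(z\wedge a)$. As
$X$ is bounded, the terms following $Az$ are now Lipschitz in $z\in H$,
uniformly on $[0,T]$ for each $T<1$. Hence the Picard iterates, which are
adapted, converge to a solution $z$ on $[0,1)$. On the set $\{z>a\}$ these terms
equal
\[
p(X+k+a)-p(X)-\frac z{1-t}\le0,
\]
because $k+a\ge0$. So \eqref{mp} with $\rho=a$ gives $z\le a$. Symmetrically
$z\ge-a$. The truncation is therefore inactive, and $z$ solves
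\eqref{eqz}.\medskip

{\it Step 2. The energy estimate.}\smallskip

Write $\tau=1-t$, $w=z/\tau$ and $\theta=\max\{\gamma,0\}<1$. Then \eqref{eqz}
reads
\begin{equation}
\label{eqw}
\tau w'=\tau Aw+\big[p(X+k+\tau w)-p(X+k)\big]+f,
\end{equation}
where $f=p(X+k)-p(X)$. By the mean value theorem and \eqref{sob},
\[
|f(t)|\le F:=C\,(1+\|X\|_\infty)^{N-1}\,|h|_{1+\gamma}.
\]
Take the inner product of \eqref{eqw} with $2\tau^{-\theta}w$. The square
bracket makes a nonpositive contribution, since $p$ is decreasing. Therefore
\begin{align*}
&\frac d{dt}\big(\tau^{1-\theta}|w|^2\big)+(1-\theta)\,\tau^{-\theta}|w|^2
+2\tau^{1-\theta}|w|_1^2\\
&\qquad\le2\tau^{-\theta}F\,|w|
\le\frac{1-\theta}2\,\tau^{-\theta}|w|^2+\frac{2F^2}{1-\theta}\,\tau^{-\theta}.
\end{align*}
The inequality $(\tau\alpha_j)^\theta\le1+\tau\alpha_j$ shows that
$|w|^2_\theta\le\tau^{-\theta}|w|^2+\tau^{1-\theta}|w|_1^2$. Integrating from
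$0$ to $T<1$, and using $\int_0^1\tau^{-\theta}dt=1/(1-\theta)$, we obtain
\begin{equation}
\label{energy}
(1-T)^{1-\theta}|w(T)|^2+\frac{1-\theta}2\int_0^T|w|_\theta^2\,dt
\le\frac{2F^2}{(1-\theta)^2}.
\end{equation}
The first term of \eqref{energy} gives $|z(T)|^2\le CF^2(1-T)^{1+\theta}$, so
that $y(T)\to h$ as $T\to1$. The second gives $\int_0^1|w|^2_\gamma\,dt\le CF^2$.
Together with \eqref{lin} and \eqref{defu}, this proves \eqref{cost}. Finally,
$u$ is progressively measurable because $z$ is continuous and adapted, and
$\E\int_0^1|u|^2dt<\infty$ by \eqref{mom}.
\end{proof}

\begin{Theorem}
\label{main}
For every $q\in(1,\infty)$ there is $C_q>0$ such that
\begin{equation}
\label{goal}
\left|\int_H\langle D\varphi(x),h\rangle\,\nu(dx)\right|
\le C_q\,\|\varphi\|_{L^q(H,\nu)}\,|h|_{1+\gamma}
\end{equation}
whenever $\varphi\in C^1_b(H)$ and $h\in D((-A)^{(1+\gamma)/2})$. In particular,
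\eqref{dd} holds.%
\footnote{Since $C^1_b(H)$ is dense in $L^q(H,\nu)$, the functional
$\varphi\mapsto\int_H\langle D\varphi,h\rangle\,d\nu$ then extends uniquely to
$L^q(H,\nu)$, with the same bound. This is the meaning of \eqref{dd} for a
general $\varphi\in L^2(H,\nu)$.}
\end{Theorem}

\begin{proof}
We may assume that $|h|_{1+\gamma}=1$. For $\varepsilon\in(0,1]$, let $u$ be the
process that Lemma \ref{control} associates with $\varepsilon h$, and let $I$
and $U$ be as in Proposition \ref{girs}. Put $q'=q/(q-1)$. By \eqref{cost},
\eqref{mom} and Burkholder's inequality (It\^o's isometry if $q=2$),
\[
\E U\le C\varepsilon^2,\qquad\big(\E|I|^{q'}\big)^{1/q'}\le C_q\,\varepsilon .
\]
Hence \eqref{shift} and H\"older's inequality yield
\[
\int_H\frac{\varphi(x+\varepsilon h)-\varphi(x)}\varepsilon\,\nu(dx)
\le C_q\,\|\varphi(\cdot+\varepsilon h)\|_{L^q(H,\nu)}
+C\varepsilon\,\|\varphi\|_\infty .
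\]
Let $\varepsilon\to0$, using dominated convergence on both sides. Applying the
result to $\varphi$ and to $-\varphi$ gives \eqref{goal}. For \eqref{dd}, take
$q=2$ and note that $|h|_{1+\gamma}\le|Ah|$, since $\gamma<1$.
\end{proof}

\section{Consequences of Theorem \ref{main}}

The applications made in \cite[Section 4]{DaDe15} and \cite{DaDe17} now hold for
a larger space of directions. The argument is the one used there.

\begin{Proposition}
\label{ibp}
To each $h\in D((-A)^{(1+\gamma)/2})$ there corresponds a function $v^h$,
belonging to $L^r(H,\nu)$ for all $r<\infty$, such that
\begin{equation}
\label{parts}
\int_H\langle D\varphi,h\rangle\,d\nu=\int_H\varphi\,v^h\,d\nu,
\qquad\varphi\in C^1_b(H).
\end{equation}
Moreover, for $\beta\ge0$ and $q\in(1,\infty)$, the operator $(-A)^{-\beta}D$
with domain $C^1_b(H)$ is closable from $L^q(H,\nu)$ to $L^q(H,\nu;H)$.
\end{Proposition}

\begin{proof}
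By \eqref{goal} and duality, \eqref{parts} holds with some
$v^h\in L^{q'}(H,\nu)$. This function does not depend on $q$, because
$C^1_b(H)$ separates finite signed measures.

Next, suppose that $\varphi_m\to0$ in $L^q(H,\nu)$ and
$(-A)^{-\beta}D\varphi_m\to G$ in $L^q(H,\nu;H)$. Given $\psi\in C^1_b(H)$,
apply \eqref{parts} to $\varphi_m\psi$ and $h=\alpha_j^{-\beta}e_j$. In the
limit $m\to\infty$ we find $\int_H\psi\,\langle G,e_j\rangle\,d\nu=0$. As $\psi$
and $j$ are arbitrary, $G=0$.
\end{proof}

Identity \eqref{parts} says that $\nu$ is Fomin differentiable along $h$, with
logarithmic derivative $-v^h$, see \cite[Chapter 3]{Bo10}.

\begin{Remark}
For the linear equation, where $p=0$, the invariant measure is Gaussian with
covariance $\frac12(-A)^{-1-\gamma}$. It is differentiable exactly along its
Cameron--Martin space, which is $D((-A)^{(1+\gamma)/2})$. By Proposition
\ref{ibp}, none of these directions is lost when the nonlinearity is added.
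\end{Remark}

\appendix

\section{Boundedness of the stationary solution}

\begin{proof}[Proof of \eqref{mom}]
Fix $\delta\in(0,1)$ with $\delta<1+\gamma-\frac n2$. Expanding $W_A$ in the
basis $(e_j)$, and using $\|e_j\|_\infty\le C$ and
$\|\nabla e_j\|_\infty\le C\alpha_j^{1/2}$, we get
\[
\E\big(W_A(t,\xi)-W_A(s,\eta)\big)^2
\le C\big(|t-s|^\delta+|\xi-\eta|^{2\delta}\big)\sum_j\alpha_j^{\delta-1-\gamma},
\]
and the series converges. By the theorems of Kolmogorov and Fernique, the
Gaussian field $W_A$ is continuous and the maximum $R$ of its absolute value on
$[0,2]\times\mathcal O$ has moments of all orders.

The function $v=X-W_A$ solves $v'=Av+p(X)$, and $p(X)\in L^2(0,2;H)$ almost
surely, by stationarity and Proposition \ref{known}. In particular $v$ and $X$
are continuous in $H$. Since $N\ge3$, there is $r_0>0$ such that $p(r)\le-r^2$
and $p(-r)\ge r^2$ for $r\ge r_0$. Set $\rho(t)=R+r_0+1/t$. On the set
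$\{v>\rho\}$ we have $X>r_0+1/t$, and so $p(X)\le-1/t^2=\rho'$. By \eqref{mp},
the function $|(v-\rho)^+|$ is nonincreasing on $(0,2]$. It tends to $0$ as
$t\to0$, because $v(t)\to X(0)$ in $H$ and $\rho(t)\to\infty$. Hence $v\le\rho$,
and symmetrically $v\ge-\rho$.

Thus $X$ is bounded by $2R+r_0+1$ on $(1,2)\times\mathcal O$, and \eqref{mom}
follows by stationarity.
\end{proof}

\end{document}
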